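# Compression with Private Random Access under Collusion: A Square-Root Law

Claude

*Autonomous unpublished manuscript*

## Abstract

A compressed file has private random access if the bits read to decode one source symbol reveal nothing further about the source. We ask what happens when $k$ readers pool their bits, or when one reader makes $k$ queries.

For a memoryless source of length $n$ and $k\ge\log n$, we show that privacy costs $\Theta(k^2)$ bits beyond the optimal compressed length, until the length of uncompressed storage is reached. For a compressible source, entropy is therefore achievable if and only if $k=o(\sqrt n)$. Our codes are exactly private and error-free on a set of high probability. They read $O(k+\log n)$ bits per symbol, which is order-optimal for $k\ge\log n$.

For arbitrary stationary ergodic sources, we show that every rate above the entropy rate remains achievable against $n^{\gamma}$ colluding readers, for every $\gamma<1/6$.

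## I. Introduction

A locally decodable source code allows each symbol of $X=(X_1,\ldots,X_n)$ to be recovered from a few bits of the codeword [5], [6]. Chandar, Tchamkerten and Vatedka [1] asked whether those bits can be made to say nothing else about the source. They showed in [2] that, for i.i.d. bits, this is possible at every rate above entropy. A simpler scheme for all memoryless sources appears in [3], and [4] extends the result to stationary ergodic sources.

These theorems protect the file against a single query, and that protection need not survive a second one. The block constructions underlying [3] and [4] use one random key for all blocks. A query for position $i$ of one block exposes the key for position $i$. A query anywhere in a second block exposes the compressed content of that block. Together, they give away position $i$ of the second block.

This raises a basic question: how many queries can a compressed file withstand, and at what cost in length?

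We answer it for memoryless sources, up to a constant factor in the cost. Privacy against $k$ queries adds between about $k^2/2$ and $O(k^2+\log^2 n)$ bits to the optimal length, capped by the length of uncompressed storage. Coalitions of size $o(\sqrt n)$ are thus free in rate, while coalitions of size a suitable constant times $\sqrt n$ rule out compression altogether.

The converse has a short explanation. In a compressed file many readers have to share their bits with others. No $k$ readers may see all the bits of another reader, and this forces some $k$ readers to see about $k^2/2$ bits in total. These bits can describe only $k$ symbols, so nearly all of them are wasted.

For achievability we start from the random decoder of [2], a syndrome followed by a random function, and from its plan of a second-moment estimate followed by a correction of marginals. Two new steps are needed.

- We must control all $2^{\Theta(k^2)}$ possible observations of all coalitions, although each decoder reads only about $k$ bits. We show that the low-order terms of the variance vanish identically, which leaves a variance of $2^{-\Omega(k^2)}$.
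- We must turn approximate privacy into exact privacy. In [2] this is done by mixing in the uniform distribution, which causes errors that a second code repairs. We correct the marginals without leaving the set of correctly decoding codewords.

### Related Works

Set systems in which no set is covered by $k$ others were studied by Kautz and Singleton [7] and by Erdős, Frankl and Füredi [8]. We use the polynomial construction of [7]. The counting step in our converse is Bassalygo's argument, reported in [9]; see [10] for a recent sharpening of his bound.

Distributed multi-user secret sharing [11] has a similar access model, with incompressible secrets. Its version with several secrets per user was connected to cover-free families in [12]. Such families also appear in functional encryption with bounded collusion [13].

Locally consistent distributions like our ideal marginals are used in lower bounds for constraint satisfaction [14]. The passage from almost to exact $k$-wise independence on the full cube is due to Alon, Goldreich and Mansour [15].

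Our result for sources with memory uses the random lookup table of [4], the randomizing polynomials of Ishai and Kushilevitz [16], and a hashing idea of Fiat and Naor [17]. Reference [4] also discusses extensions to the recovery of several symbols. Our subject is coalitions that grow with $n$, and we make no priority claim for bounded $k$.

### Paper organization

Section II gives the definitions and the main results. Section III describes the scheme and states its key property, Proposition 1. Section IV proves Theorem 1, and Section V proves Proposition 1. Section VI treats sources with memory, and Section VII lists what remains open.

## II. Main Results

Let $\mathcal X$ be a finite alphabet with at least two letters, and let $a=\lceil\log|\mathcal X|\rceil$. Logarithms are base two. We call codeword positions *cells*, and we call the party decoding $X_i$ *user $i$*.

**Definition 1 (Code).** A code of length $m$ consists of a randomized encoder $x\mapsto C\in\{0,1\}^m$ and, for each $i\in[n]$, a fixed set $I_i\subseteq[m]$ and a decoder $f_i:\{0,1\}^{I_i}\to\mathcal X$. Its *locality* is $\max_i|I_i|$. For a coalition $T\subseteq[n]$ we write $I_T=\bigcup_{i\in T}I_i$ and call $C_{I_T}$ the *view* of $T$.

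**Definition 2 ($k$-privacy).** A code is *$k$-private on $S\subseteq\mathcal X^n$* if both of the following hold.

1. For every $x\in S$ and every $i$, we have $f_i(C_{I_i})=x_i$ with probability one.
2. For every $T$ with $|T|\le k$ and all $x,x'\in S$ with $x_T=x'_T$, the view of $T$ has the same law under $x$ and $x'$.

We denote by $m^*(n,k,\delta)$ the least length of a code that is $k$-private on some $S$ with $\Pr[X\in S]\ge1-\delta$.

For $k=1$ this is the zero-error notion of [4], where the restriction to a set $S$ is shown to be necessary. The definition also covers one reader making $k$ adaptive queries, because the probability of any transcript is determined by the law of the view of the set it queries.

For an i.i.d. source with full-support law $P$, let $H$ and $V$ be the mean and variance of $\log(1/P(X_1))$. With $\Phi$ the standard normal distribution function, put
$$m_0=nH+\sqrt{nV}\,\Phi^{-1}(1-\delta).$$
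Without any privacy or locality constraint, the optimal length is $m_0+O(\log n)$ [18]. Storing each symbol separately takes $na$ bits and is $n$-private.

**Theorem 1.** *There is an absolute constant $K$ with the following property. Fix an i.i.d. source with full support and $\delta\in(0,1)$. For all large $n$ and all $1\le k\le n$,*
$$\min\Big\{na,\;m_0+\frac{k^2}{2}\Big\}-O(k+\log n)\;\le\; m^*(n,k,\delta)\;\le\;\min\big\{na,\;m_0+Kk^2+O(\log^2n)\big\}.$$
*The upper bound is attained with locality $O(k+\log n)$. For fixed $\eta>0$ and large $n$, every code as in Definition 2 with $m\le(a-\eta)n$ has locality greater than $k$. The implied constants depend only on $P$ and $\delta$.*

Since $m^*$ is nondecreasing in $k$, Theorem 1 gives three thresholds.

**Corollary 1.** *Suppose $H<a$, and let $k=k(n)$.*

1. *$m^*=nH+o(n)$ if and only if $k=o(\sqrt n)$.*
2. *$m^*=m_0+o(\sqrt n)$ if and only if $k=o(n^{1/4})$.*
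3. *If $k\ge\sqrt{2(a-H)n}$, then $m^*\ge na-O(\sqrt n)$.*

The threshold $\sqrt n$ is not an artifact of exact privacy. Proposition 3 below gives the same lower bound on the rate when leakage and error are only required to vanish.

Our second theorem allows arbitrary memory.

**Theorem 2.** *Let the source be stationary and ergodic with entropy rate $H$. Let $R>H$ and $k=O(n^\gamma)$ with $\gamma<1/6$. For all large $n$ there is a code of length at most $nR$ that is $k$-private on a set of probability $1-o(1)$.*

## III. Compression Scheme

Fix $\beta\in(0,1/2]$. The scheme has integer parameters $M$ and $\ell$ satisfying
$$\beta n\le M\le n/\beta,\qquad \ell\ge\max\{10^4k,\;K_\beta\log n\},\qquad \ell^2\le M. \tag{1}$$
Here $K_\beta\ge 30$ is a sufficiently large constant depending only on $\beta$, and $n$ is large in terms of $\beta$. Put $b=\lfloor\ell/10\rfloor$.

### A. Random decoder ensemble

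There are $M$ *main cells*. Each user $i$ independently receives a uniformly random set $E_i$ of $\ell$ main cells. It also receives a *guard set* $J_i$ of $\ell$ cells, defined as follows.

- If $\ell\le n^{1/3}$, then $J_i=E_i$.
- Otherwise, choose a prime $q\in[\ell,2\ell]$ and add $\ell q$ cells indexed by $\{0,\ldots,\ell-1\}\times\mathbb F_q$. Since $q^3>n$, we can give the users distinct polynomials of degree at most two over $\mathbb F_q$. Let $J_i$ be the graph of the $i$th polynomial over $\{0,\ldots,\ell-1\}$.

Set $I_i=E_i\cup J_i$. Thus $m\le M+2\ell^2$ and $|I_i|\le2\ell$.

Let $A_i$ be a binary $b\times m$ matrix with independent uniform entries in the columns $I_i$ and zeros elsewhere. Let $\sigma_i$ be a uniformly random permutation of $\mathbb F_2^b$. These choices are independent given the sets $I_i$. From a codeword $c$, user $i$ computes
$$Y_i(c)=\sigma_i(A_ic).$$

Call the decoder *regular* if the following two conditions hold.

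- **(R1)** $|J_i\cap I_j|\le6$ whenever $i\ne j$.
- **(R2)** For every $i$ and every nonzero $\xi\in\mathbb F_2^b$, the vector $\xi^{\top}A_i$ has more than $\ell/4$ ones in $J_i$.

When $\ell>n^{1/3}$, condition (R1) always holds, since two distinct quadratics agree in at most two points. Otherwise it fails with probability at most $n^2(\ell^2/M)^7=O(n^{-1/3})$. By Hoeffding's inequality, (R2) fails with probability at most $n2^be^{-\ell/8}=o(1)$. The decoder is therefore regular with probability at least $1/2$. Note that regularity does not involve the $\sigma_i$.

**Lemma 1.** *Let the decoder be regular. Let $B$ be a set of users and $\Gamma$ a set of cells such that*
$$|J_i\cap\Gamma|+6|B|\le\ell/4\qquad\text{for all }i\in B.$$
*Then no sum $\sum_{i\in B}\xi_i^{\top}A_i$ with the $\xi_i$ not all zero is supported in $\Gamma$. Consequently, for uniform $c$, the variables $Y_i(c)$, $i\in B$, are uniform, mutually independent, and jointly independent of $c_\Gamma$.*

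*Proof.* Take $i$ with $\xi_i\neq0$. Its term has more than $\ell/4$ ones in $J_i$. At most $\ell/4$ of these cells lie in $\Gamma$ or are read by other users of $B$, so some one survives outside $\Gamma$. Hence, after $c_\Gamma$ is fixed, $c\mapsto(A_ic)_{i\in B}$ is a surjective affine map. ∎

### B. Ideal encodings

The data are specified by *target sets* $L_i\subseteq\mathbb F_2^b$ with densities $p_i=|L_i|/2^b\in[\beta,1-\beta]$. A codeword $c$ is *valid* if $Y_i(c)\in L_i$ for every $i$. Put
$$\phi_i(c)=\frac{\mathbf 1\{Y_i(c)\in L_i\}}{p_i}.$$
For $|T|\le4k$, the *ideal marginal* of $T$ is
$$\nu_T(v)=2^{-|I_T|}\prod_{i\in T}\phi_i(v),\qquad v\in\{0,1\}^{I_T}. \tag{2}$$

Suppose the decoder is regular. By Lemma 1, $\nu_T$ is the uniform law on $\{0,1\}^{I_T}$ conditioned on $Y_i\in L_i$ for all $i\in T$. These laws are consistent: if $T\subseteq W$ and $|W|\le4k$, then Lemma 1 with $B=W\setminus T$ and $\Gamma=I_T$ shows that $\nu_W$ has marginal $\nu_T$.

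An *ideal encoding* of the targets is a probability distribution on valid codewords whose marginal on $I_T$ is $\nu_T$ for every $|T|\le k$. It makes no errors, and the view of each coalition depends only on that coalition's own targets.

**Proposition 1.** *Assume (1), and fix targets with*
$$\sum_{i=1}^n\log\frac1{p_i}\le M-\ell^2. \tag{3}$$
*The probability that the decoder is regular and the targets have no ideal encoding is at most $2^{-\ell^2/400}$.*

The proof is in Section V.

## IV. Proof of Theorem 1

Let $\imath(x)=\log(1/P^n(x))$ and $p_{\min}=\min_yP(y)$. By the Berry–Esseen theorem, or trivially when $V=0$, there is a constant $A$ such that for large $n$
$$\Pr[\imath(X)\le m_0+A]\ge1-\delta+n^{-1/2},\qquad \Pr[\imath(X)\le m_0-A]\le1-\delta-n^{-1/2}. \tag{4}$$

### A. Achievability

Take $\beta=\min\{p_{\min}/2,\,H/2,\,1/a\}$ and
$$\ell=\max\{10^4k,\lceil K_\beta\log n\rceil\},\qquad M=\lceil m_0+A\rceil+1+\ell^2.$$
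If $M>na$, store each symbol separately. Otherwise (1) holds for large $n$.

Choose $G:\mathbb F_2^b\to\mathcal X$ such that each preimage $G^{-1}(y)$ has density within $2^{-b}$ of $P(y)$. Let $f_i=G\circ Y_i$, and associate with $x$ the targets $L_i=G^{-1}(x_i)$. Since $b\ge2\log n$, for large $n$ we have $p_i\in[\beta,1-\beta]$ and $\sum_i\log(1/p_i)\le\imath(x)+1$. Thus (3) holds whenever $\imath(x)\le m_0+A$.

Average Proposition 1 over $X$ and condition on regularity. We obtain a regular decoder for which the sequences with $\imath(x)\le m_0+A$ and no ideal encoding have probability at most $2\cdot2^{-\ell^2/400}\le n^{-1/2}$.

Let $S$ consist of the sequences with $\imath(x)\le m_0+A$ that do have an ideal encoding, and encode each of them with it. By (4), $\Pr[X\in S]\ge1-\delta$. By (2), the code is $k$-private on $S$. Its locality is at most $2\ell$, and its length is at most
$$M+2\ell^2\le m_0+3\cdot10^8k^2+O(\log^2n).$$

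### B. Converse

We prove a bound that also applies to sources with memory.

**Proposition 2.** *Suppose that, for every $i$ and $y$, the conditional probability of $X_i=y$ given all other symbols is always at least $\beta>0$. Let a code of length $m$ be $k$-private on $S$, where $\Pr[X\in S]\ge1-\delta$. Put $e=(2k+1)\beta^{-1}\ln\frac1{1-\delta}$. Then*
$$m\ge\min\Big\{a(n-e-k),\;\log|S|+\frac{k(k+3)}2-k\log|\mathcal X|\Big\},$$
*and at least $n-m/a-e$ users read more than $k$ cells.*

*Proof.* A cell is *shared* if at least two users read it. A user is *narrow* if it reads fewer than $a$ unshared cells. At most $m/a$ users are not narrow. A narrow user $i$ is *exposed* if all its shared cells lie in $I_{T_i}$ for some coalition $T_i\not\ni i$ of size at most $k$.

*Step 1: at most $e$ users are exposed.* Let $i$ be exposed, and fix a value of $x_{T_i}$ that occurs in $S$. All sequences of $S$ with this value give the view of $T_i$ the same law. Choose a view $v$ of positive probability under that law. Each of these sequences has a codeword extending $v$. On such codewords $f_i$ takes at most $2^{a-1}<|\mathcal X|$ values. Hence there is a letter $y_i(x_{T_i})$ such that
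$$x_i\ne y_i(x_{T_i})\qquad\text{for all }x\in S.$$

Form a graph on the exposed users by joining each $i$ to the exposed members of $T_i$. Its average degree is at most $2k$. By Turán's theorem, it has an independent set $U$ containing at least a fraction $1/(2k+1)$ of its vertices. Condition on the symbols outside $U$. Each $X_i$ with $i\in U$ must then avoid a specified letter, so $1-\delta\le(1-\beta)^{|U|}$. This proves the claim.

*Step 2: some coalition sees many cells.* At least $n-m/a-e$ users are narrow and not exposed. Each of them reads more than $k$ shared cells, since otherwise one other reader per cell would expose it. If there are fewer than $k$ such users, then $m\ge a(n-e-k)$ and we are done.

Otherwise let $T=\{i_1,\ldots,i_k\}$ consist of such users. User $i_j$ has at least $k-j+2$ shared cells not read by $i_1,\ldots,i_{j-1}$. If it had fewer, these $j-1$ users and one other reader for each remaining cell would expose it. Therefore
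$$|I_T|\ge\sum_{j=1}^k(k-j+2)=\frac{k(k+3)}2. \tag{5}$$

*Step 3: these cells are wasted.* At least $|S|/|\mathcal X|^k$ sequences of $S$ have the same restriction to $T$. Choose a view $v$ of positive probability under their common law. Each of them has a codeword extending $v$, and these codewords are distinct because decoding is error-free. So $|S|/|\mathcal X|^k\le2^{m-|I_T|}$, and (5) completes the proof. ∎

For an i.i.d. source take $\beta=p_{\min}$, so that $e=O(k)$. By (4),
$$1-\delta\le\Pr[\imath(X)\le m_0-A]+|S|\,2^{-(m_0-A)}$$
gives $\log|S|\ge m_0-A-\frac12\log n$. The lower bound of Theorem 1 follows.

If $m\le(a-\eta)n$, this bound and monotonicity in $k$ force $k=O(\sqrt n)$. At least $\eta n/a-O(\sqrt n)$ users then read more than $k$ cells. This completes the proof of Theorem 1. ∎

### C. Approximate privacy

**Proposition 3.** *Let the source be as in Theorem 1, and let $k/\sqrt n\to\kappa<\infty$. Suppose a sequence of codes has vanishing block error probability and satisfies $\max_{|T|\le k}I(X;C_{I_T}\mid X_T)\to0$. Then*
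$$\liminf_{n\to\infty} \frac mn\ge\min\Big\{a,\;H+\frac{\kappa^2}2\Big\}.$$

*Proof.* Suppose $T$ exposes $i$. The view of $T$ determines a letter that $f_i$ does not output. Since $X_i$ is independent of $X_T$, we have $I(X_i;C_{I_T})\le I(X_i;C_{I_T}\mid X_T)=o(1)$. By Pinsker's inequality, $X_i$ equals that letter with probability at least $p_{\min}-o(1)$. This contradicts reliability, so for large $n$ no user is exposed.

By Step 2 above, either $m\ge a(n-k)$ or some coalition $T$ of size $k$ satisfies (5). In the latter case, privacy and Fano's inequality give
$$(n-k)H-o(1)\le H(X\mid C_{I_T})\le m-|I_T|+o(n).\qquad∎$$

## V. Proof of Proposition 1

Let $\mu$ be the uniform distribution on the valid codewords, and let $\mu_T$ be its marginal on $I_T$. Put $\epsilon=2^{-7k\ell}$. Call the decoder *balanced* if valid codewords exist and
$$|\mu_T(v)-\nu_T(v)|\le\epsilon\,\nu_T(v)\qquad\text{for all }|T|\le2k\text{ and all }v. \tag{6}$$
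Proposition 1 follows at once from the next two lemmas.

**Lemma 2.** *Under (1) and (3), the decoder is regular but not balanced with probability at most $2^{-\ell^2/400}$.*

**Lemma 3.** *If the decoder is regular and balanced, an ideal encoding exists.*

### A. Proof of Lemma 2

For uniform $c$, define
$$Z_{T,v}=\mathbb E_c\Big[\prod_{i\notin T}\phi_i(c)\;\Big|\;c_{I_T}=v\Big],$$
and write $Z$ for the case $T=\emptyset$. If $Z>0$, then $\mu_T(v)=\nu_T(v)Z_{T,v}/Z$. It therefore suffices to have $|Z_{T,v}-1|\le\epsilon/3$ for all $|T|\le2k$ and all $v$.

**The variance.** Fix the sets $I_i$ and the matrices $A_i$, and average over the $\sigma_i$. Each $\phi_i(c)$ has mean one, and they are independent, so $Z_{T,v}$ has mean one. Put $r_i=1/p_i-1\le1/\beta$. The mean of $\phi_i(c)\phi_i(c')$ is $1+r_i$ if $A_ic=A_ic'$, and $1-r_i/(2^b-1)$ otherwise. In both cases it equals
$$1+\frac{r_i}{2^b-1}\sum_{\xi\ne0}(-1)^{\xi^{\top}A_i(c+c')}.$$

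Let $c$ and $c'$ be independent uniform extensions of $v$. Then $c+c'$ is uniform among the vectors vanishing on $I_T$. Expanding the product over $i\notin T$ gives
$$\operatorname{Var}Z_{T,v}=\sum_{\emptyset\ne B\subseteq[n]\setminus T}r^B\,\theta(B,T),\qquad r^B=\prod_{i\in B}r_i. \tag{7}$$
Here $\theta(B,T)$ is the fraction of tuples of nonzero vectors $(\xi_i)_{i\in B}$ for which $\sum_{i\in B}\xi_i^{\top}A_i$ is supported in $I_T$.

For a regular decoder, Lemma 1 gives $\theta(B,T)=0$ whenever $|B|\le\ell/25$, because $12k+6\ell/25\le\ell/4$.

For larger $B$ we drop the regularity condition and average over the matrices. The sum $\sum_{i\in B}\xi_i^{\top}A_i$ is then uniform among vectors supported in $I_B$. With $E_B=\bigcup_{i\in B}E_i$, it follows that
$$\mathbb E_A\,\theta(B,T)=2^{-|I_B\setminus I_T|}\le2^{4k\ell}\,2^{-|E_B|}.$$

Let $u$ be a uniformly random subset of the main cells. Then $2^{-|E_B|}$ is the probability that $u$ misses $E_B$. Given $u$, each $E_i$ independently misses $u$ with probability at most $z=(1-|u|/M)^\ell$. Hence
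$$\mathbb E\big[\mathbf 1\{\text{regular}\}\operatorname{Var}Z_{T,v}\big]\le2^{4k\ell}\,\Sigma,\qquad \Sigma=\mathbb E_u\sum_{|B|>\ell/25}r^Bz^{|B|}. \tag{8}$$

**Bounding $\Sigma$.** Put $z_0=\beta^2/10$. We consider three ranges of $u$, which together cover all cases. In the last two we bound the sum over $B$ by $\prod_{i=1}^n(1+r_iz)$.

*(i) $|u|\ge M/10$.* Here $z\le0.9^\ell$, so $nz/\beta\le2^{-\ell/8}$ by the choice of $K_\beta$. The contribution is at most
$$\sum_{t>\ell/25}2^{-t\ell/8}\le2\cdot2^{-\ell^2/200}.$$

*(ii) $|u|<M/10$ and $z\le z_0$.* The product is at most $\exp(nz_0/\beta)\le\exp(M/10)$. The event $|u|<M/10$ has probability at most $2^{-0.53M}$. The contribution is at most $2^{-M/3}\le2^{-\ell^2/3}$.

*(iii) $z>z_0$.* Write $w=|u|$, $y=\ell w/M$ and $y_0=\ln(1/z_0)$. Since $z\le\exp(-y)$, we have $y<y_0$ and
$$1-z\ge\frac y{1+y}\ge\frac y{1+y_0}.$$
Moreover,
$$1+r_iz=\frac{1-(1-p_i)(1-z)}{p_i}\le\frac{\exp(-\beta(1-z))}{p_i}.$$
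Using (3), the bound $n/M\ge\beta$, and the choice of $K_\beta$, we obtain
$$\prod_i(1+r_iz)\le2^{M-\ell^2}\exp\Big(-\frac{\beta^2\ell w}{1+y_0}\Big)\le2^{M-\ell^2}(2M)^{-w}.$$
As $\Pr[|u|=w]\le2^{-M}M^w$, the contribution is at most $2\cdot2^{-\ell^2}$.

Altogether, $\Sigma\le5\cdot2^{-\ell^2/200}$.

**The union bound.** There are at most $(n+1)^{2k}\le2^{2k\ell}$ coalitions $T$, each with at most $2^{4k\ell}$ views. The variance (7) does not depend on $v$. By Chebyshev's inequality and (8), the decoder is regular but not balanced with probability at most
$$2^{6k\ell}\cdot9\epsilon^{-2}\cdot2^{4k\ell}\,\Sigma\le45\cdot2^{24k\ell-\ell^2/200}\le2^{-\ell^2/400},$$
where the last step uses $\ell\ge10^4k$. ∎

### B. Proof of Lemma 3

We will reweight $\mu$ by a sum of local functions. This keeps the distribution on valid codewords.

Let $\mathcal D$ be the family of all sets of cells contained in some $I_T$ with $|T|\le k$. Then
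$$|\mathcal D|\le(n+1)^k2^{2k\ell}\le2^{3k\ell},\qquad\text{so}\qquad \epsilon|\mathcal D|^2\le\tfrac12.$$
By consistency, the ideal marginal $\nu_\Gamma$ is well defined whenever $\Gamma$ is contained in some $I_W$ with $|W|\le2k$. The bound (6) passes to these marginals.

Call $\Gamma\in\mathcal D$ *closed* if it equals the intersection of all the sets $I_T$, $|T|\le k$, that contain it.

**Step 1: conditional independence.** *If $\Gamma$ is closed and $\Lambda=I_T$ with $|T|\le k$, then $c_\Gamma$ and $c_\Lambda$ are independent given $c_{\Gamma\cap\Lambda}$ under $\nu_{\Gamma\cup\Lambda}$.*

Choose $W$ with $|W|\le2k$ and $\Gamma\cup\Lambda\subseteq I_W$. Let $B$ be the set of $i\in W$ for which $I_i$ is contained in neither $\Gamma$ nor $\Lambda$.

Take $i\in B$. Since $\Gamma$ is closed, it lies in some $I_{T'}$ with $|T'|\le k$ and $i\notin T'$. Also $i\notin T$. So (R1) gives $|J_i\cap(\Gamma\cup\Lambda)|\le12k$.

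Lemma 1 now shows that the factors $\phi_i$, $i\in B$, average to one given $c_{\Gamma\cup\Lambda}$. Thus $\nu_{\Gamma\cup\Lambda}$ is proportional to $\prod_{i\in W\setminus B}\phi_i$. This is a function of $c_\Gamma$ times a function of $c_\Lambda$, which proves the claim.

**Step 2: inclusion–exclusion.** For $\Gamma\in\mathcal D$ define
$$\omega_\Gamma=\sum_{\Gamma'\in\mathcal D,\ \Gamma'\supseteq\Gamma}(-1)^{|\Gamma'\setminus\Gamma|}.$$
Clearly $|\omega_\Gamma|\le|\mathcal D|$.

If $\Gamma$ is not closed, some cell outside $\Gamma$ belongs to every $I_T\supseteq\Gamma$ with $|T|\le k$. Adding or removing that cell pairs off the terms of the sum, so $\omega_\Gamma=0$.

Because $\mathcal D$ is closed under taking subsets, exchanging sums gives $\sum_{\Gamma\supseteq\Gamma_0}\omega_\Gamma=1$ for every $\Gamma_0\in\mathcal D$. It follows that, for $\Lambda\in\mathcal D$ and any real function $h$ on the subsets of $\Lambda$,
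$$\sum_{\Gamma\in\mathcal D}\omega_\Gamma\,h(\Gamma\cap\Lambda)=h(\Lambda). \tag{9}$$
Indeed, (9) holds for the functions $\mathbf 1\{\,\cdot\supseteq\Gamma_0\}$ with $\Gamma_0\subseteq\Lambda$, and these span all such $h$.

**Step 3: one correction.** A *discrepancy* is a family $\Delta=(\Delta_\Gamma)_{\Gamma\in\mathcal D}$ of signed measures that are consistent under marginalization and have the form $\Delta_\Gamma=g_\Gamma\nu_\Gamma$. Let $\|\Delta\|$ be the largest value of $|g_\Gamma|$, over all $\Gamma$ and all points in the support of $\nu_\Gamma$.

Consistency says that $\mathbb E_\nu[g_\Gamma\mid c_{\Gamma'}]=g_{\Gamma'}$ for $\Gamma'\subseteq\Gamma$. In particular, the norm is attained on a set of the form $I_T$.

Define a function on valid codewords by
$$F_\Delta(c)=\sum_{\Gamma\in\mathcal D}\omega_\Gamma\,g_\Gamma(c_\Gamma).$$
It satisfies $|F_\Delta|\le|\mathcal D|^2\|\Delta\|$. Let $\Delta'$ be $\Delta$ minus the family of marginals of the signed measure $F_\Delta\mu$. By (6), $\mu_\Gamma$ and $\nu_\Gamma$ have the same support, so $\Delta'$ is again a discrepancy. We claim that
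$$\|\Delta'\|\le\epsilon|\mathcal D|^2\|\Delta\|\le\tfrac12\|\Delta\|. \tag{10}$$

Fix $\Lambda=I_T$ with $|T|\le k$, and fix $v$ in the support of $\nu_\Lambda$. The marginal of $F_\Delta\mu$ at $v$ is
$$\sum_{\Gamma\text{ closed}}\omega_\Gamma\sum_{v'\in\{0,1\}^{\Gamma\cup\Lambda}:\ v'_\Lambda=v}g_\Gamma(v'_\Gamma)\,\mu_{\Gamma\cup\Lambda}(v').$$
By (6), replacing $\mu$ with $\nu$ changes this by at most $\epsilon|\mathcal D|^2\|\Delta\|\,\nu_\Lambda(v)$. After the replacement, Step 1 and then (9) turn the expression into
$$\nu_\Lambda(v)\sum_\Gamma\omega_\Gamma\,g_{\Gamma\cap\Lambda}(v_{\Gamma\cap\Lambda})=\nu_\Lambda(v)\,g_\Lambda(v)=\Delta_\Lambda(v).$$
This proves (10).

**Step 4: iteration.** Start from $\Delta^0_\Gamma=\nu_\Gamma-\mu_\Gamma$, which has norm at most $\epsilon$, and put $\Delta^{t+1}=(\Delta^t)'$. By (10),
$$\sum_{t\ge0}|F_{\Delta^t}|\le2\epsilon|\mathcal D|^2\le1.$$
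Hence $\big(1+\sum_{t\geq 0}F_{\Delta^t}\big)\mu$ is a nonnegative measure on valid codewords. By telescoping, its marginal on each $\Gamma\in\mathcal D$ is exactly $\nu_\Gamma$. It is therefore an ideal encoding. ∎

## VI. Proof of Theorem 2

We cut the source into blocks and represent each block by a row index in a random table, as in [4]. The tables of any $k$ blocks will be independent, although all tables are generated from one short seed. The row indices are stored using Proposition 1.

We need two tools. The first is a theorem of Ishai and Kushilevitz.

**Theorem 3 ([16]).** *For every function $\tau:\{0,1\}^r\to\{0,1\}^{r_1}$ there is a map $\hat\tau(\rho,\zeta)$, whose output bits are polynomials over $\mathbb F_2$ of total degree at most three in $(\rho,\zeta)$, with two properties. The value $\hat\tau(\rho,\zeta)$ determines $\tau(\rho)$. For uniform $\zeta$, the law of $\hat\tau(\rho,\zeta)$ depends on $\rho$ only through $\tau(\rho)$.*

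**Lemma 4.** *Fix $g_1,\ldots,g_N\in\mathbb F_2^D$ with $N\geq 2$. There is a randomized encoding of $z\in\mathbb F_2^D$ into $O(Dk^3\log N)$ bits such that user $j$ recovers $\langle g_j,z\rangle$ from a fixed set of bits. The law of the view of any $k$ users depends on $z$ only through their inner products.*

*Proof.* A random map $[N]\to[k^2]$ is injective on a given set of at most $k$ users with probability at least $1/2$. By a union bound, there are $O(k\log N)$ maps $\psi_t$ such that every such set is mapped injectively by at least one of them.

Split $z=\sum_tz^{(t)}$ into uniformly random additive shares. For each $t$ and each bucket in $[k^2]$, independently draw a uniform $u\in\mathbb F_2^D$ of even weight, and store both $u$ and $u+z^{(t)}$. For each $t$ and each $f\in[D]$, user $j$ reads the bit $u_f+g_{j,f}z^{(t)}_f$ from bucket $\psi_t(j)$. The sum of all these bits is $\langle g_j,z\rangle$.

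Fix a coalition and an index $t^*$ for which $\psi_{t^*}$ is injective on it. The joint law of the shares and stored bits with $t\ne t^*$ does not depend on $z$. Condition on them. For $t=t^*$ the members read different buckets, and user $j$ sees $D$ bits that are uniform subject to having sum
$$\langle g_j,z\rangle+\sum_{t\ne t^*}\langle g_j,z^{(t)}\rangle.\qquad∎$$

### A. Blocks and tables

Fix $\eta\in(0,1)$ with $H+5\eta<R$. For some order $t_0$ there is a strictly positive conditional law $W$ with
$$\mathbb E\log\frac1{W(X_{t_0+1}\mid X_1,\ldots,X_{t_0})}<H+\eta.$$
Choose a block length $d\ge(at_0+1)/\eta$. Let $Q_0$ be the law on $\mathcal X^d$ whose first $t_0$ letters are uniform and whose remaining letters follow $W$. For a sufficiently large constant $s\ge ad$, round $Q_0$ to a probability law $Q\ge Q_0/2$ whose values are multiples of $2^{-s}$.

Split $x$ into $N=\lfloor n/d\rfloor$ blocks $x^{(j)}$, and store the fewer than $d$ leftover symbols separately. The ergodic theorem, applied to $\log(1/W)$, shows that with probability $1-o(1)$
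$$\sum_{j=1}^N\log\frac1{Q(X^{(j)})}\le n(H+2\eta). \tag{11}$$

Identify $\mathcal X$ with a subset of $\{0,1\}^a$. Fix $G:\{0,1\}^s\to\mathcal X^d$ with $|G^{-1}(w)|=2^sQ(w)$ for all $w$. A *table* has rows indexed by $y\in\{0,1\}^s$ and has $d$ columns. We use two kinds.

- In a *proper* table, row $y$ is $G(\pi^{-1}(y))$, where $\pi$ is a uniformly random permutation.
- In a *backup* table, entry $i$ of row $y$ is $y^{(i)}\oplus u_i$. Here $y^{(i)}$ is the $i$th group of $a$ bits of $y$, and the pads $u_i\in\{0,1\}^a$ are independent and uniform.

By rejection sampling, a uniform string $\rho$ of constant length yields a proper table with probability at least $1-\eta/(2a)$, and a backup table otherwise. Let $\tau_i(\rho)$ be column $i$ of the table. Let $L(\rho,w)$ be the set of indices of rows equal to $w$. Its density is $Q(w)$ for a proper table and $2^{-ad}$ for a backup table.

**Lemma 5.** *Let $\rho$ be uniform, and given $\rho$ let $y$ be uniform on $L(\rho,w)$. For every $U\subseteq[d]$, the law of $\big(y,(\tau_i(\rho))_{i\in U}\big)$ depends on $w$ only through $w_U$.*

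*Proof.* The probability of each kind of table does not depend on $w$, so we treat the two kinds separately.

For a proper table, $y=\pi(y_0)$ with $y_0$ uniform on $G^{-1}(w)$ and independent of $\pi$. Let $w'_U=w_U$ and $y_0'\in G^{-1}(w')$. Composing $\pi$ with the transposition of $y_0$ and $y_0'$ preserves its law and the columns in $U$, and exchanges $\pi(y_0)$ with $\pi(y_0')$.

For a backup table, $y$ is uniform and $u_i=y^{(i)}\oplus w_i$. ∎

### B. Storing the tables

Apply Theorem 3 to each column to obtain maps $\hat\tau_i(\rho,\zeta_i)$. Let $r$ be the total length of $(\rho,\zeta_1,\ldots,\zeta_d)$, which is a constant.

Greedily choose $h_1,\ldots,h_N\in\mathbb F_2^q$, with $q=O(k\log n)$, so that any $k$ of them are linearly independent. The encoder draws a uniform binary $r\times q$ matrix $Z$, the *seed*, and sets
$$(\rho_j,\zeta_{j,1},\ldots,\zeta_{j,d})=Zh_j+o_j,\qquad j\in[N].$$
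The offsets $o_j\in\mathbb F_2^r$ are fixed in advance. Any $k$ blocks receive independent uniform strings.

We choose the offsets so that, for every seed, at most $\eta N/a$ blocks receive backup tables. Random offsets achieve this with positive probability: by Hoeffding's inequality and a union bound over seeds, they fail with probability at most $2^{rq}\exp(-\eta^2N/(2a^2))<1$.

Each bit of $\hat\tau_i(\rho_j,\zeta_{j,i})$ is a polynomial of degree at most three in $(h_j,o_j)$, with coefficients that depend on $Z$ but not on $j$. It can thus be written as $\langle g_j,z\rangle$, where $g_j$ lists the $D=O(q^3)$ monomials and $z$ lists the coefficients.

For each $i\in[d]$ and each output bit of $\hat\tau_i$, store the corresponding $z$ by an independent use of Lemma 4. There are constantly many such vectors, so this takes
$$O(q^3k^3\log n)=O(k^6\log^4n)=o(n)$$
bits. From this part of the codeword, the user at position $i$ of block $j$ recovers the column $\tau_i(\rho_j)$.

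### C. Storing the row indices

Use the ensemble of Section III with the $N$ blocks as its users, and with
$$M=\lceil n(H+4\eta)\rceil,\qquad \ell=\lceil n^{1/4}\rceil.$$
Condition (1) holds for a small enough constant $\beta\le2^{-s}$.

The *row index* $y_j$ of block $j$ consists of the first $s$ bits of $Y_j(c)$. The target of block $j$ is the condition $y_j\in L(\rho_j,x^{(j)})$. If $x$ satisfies (11), then for every seed
$$\sum_j\log\frac1{p_j}\le n(H+2\eta)+\frac{\eta N}a\cdot ad\le M-\ell^2.$$

There are $2^{rq}$ seeds, and $rq=o(\ell^2)$. Apply Proposition 1, take a union bound over the seeds, and average over $X$. We obtain a regular decoder and a set $S$ of probability $1-o(1)$ such that every $x\in S$ has an ideal encoding for every seed.

After drawing $Z$, the encoder samples from this ideal encoding, independently of the randomness used in Lemma 4. The user at position $i$ of block $j$ reads $y_j$ and outputs entry $y_j$ of its column. Decoding is error-free on $S$. The total length is $M+o(n)\le nR$ for large $n$.

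### D. Privacy

Fix $x\in S$ and a coalition of size at most $k$. Separately stored symbols reveal only themselves, so we ignore them. Let $T^*$ be the set of blocks that the coalition meets, and let $U_j$ be its positions in block $j$.

First condition on $Z$. The view of the row-index part has law $\nu_{T^*}$. By Lemma 1, this law can be sampled in two stages: draw the $y_j$, $j\in T^*$, independently and uniformly from $L(\rho_j,x^{(j)})$, then draw the cells uniformly subject to these row indices. The second stage involves neither $x$ nor $Z$.

By Lemma 4, the view of the table part is produced independently from the values $\hat\tau_i(\rho_j,\zeta_{j,i})$, for $j\in T^*$ and $i\in U_j$. This is again done by a channel involving neither $x$ nor $Z$.

Now average over $Z$. The strings $\rho_j$ and $\zeta_{j,i}$ for $j\in T^*$ are independent and uniform, and the $\zeta_{j,i}$ do not influence the row indices drawn above. By Theorem 3, the whole view is therefore the output of a fixed channel whose inputs are the independent tuples
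$$\big(y_j,(\tau_i(\rho_j))_{i\in U_j}\big),\qquad j\in T^*.$$
By Lemma 5, the law of each tuple depends only on the coalition's symbols in that block. The code is $k$-private on $S$. ∎

## VII. Concluding Remarks

For memoryless sources, private random access under collusion has a quadratic cost, and entropy-rate compression tolerates exactly the coalitions of size $o(\sqrt n)$. Several questions remain.

Theorem 2 is not known to be tight. For a stationary Markov chain with positive transition probabilities and $H<a$, Proposition 2 and the asymptotic equipartition property show that $k=o(\sqrt n)$ is still necessary to approach the entropy rate. The critical exponent for such a chain thus lies between $1/6$ and $1/2$. We do not know whether memory lowers it.

The coefficient of $k^2$ is also undetermined. Our bounds are $1/2$ and an unoptimized $K=3\cdot10^8$.

Finally, our codes are obtained by the probabilistic method, and we give no efficient encoder. It would be valuable to reach $k=o(\sqrt n)$ in polynomial time.
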